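\documentclass[reqno]{amsart}
\usepackage{amssymb,a4wide,enumerate,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\rD}{\mathrm D}
\newcommand{\rC}{\mathrm C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\Leb}{\mathscr L^1}
\newcommand{\bip}{\mathfrak p}
\newcommand{\Var}{\mathop{\text{\sl Var}}\nolimits}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

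\begin{document}

\title[BV solutions with degenerate dissipation]{BV solutions and viscosity approximations\\ for degenerate dissipation potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vanishing-viscosity limit of finite-dimensional rate-independent systems whose dissipation potential may vanish on a subspace of any dimension $m$. Suppose that the energy is of class $\rC^1$ and, if $m\ge2$, of class $\rC^{m-1,1}$ along that subspace. We prove that the time-continuous and the time-discrete viscous approximations then yield a $\BV$ solution, so that viscosity dissipates energy only at jumps. Nothing is assumed about the set of equilibria. The case $m=0$ is a theorem of Mielke, Rossi and Savar\'e. Zero dissipation corresponds to singularly perturbed gradient flows, for which the conclusion was known when the critical set is countably $1$-rectifiable.

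The smoothness is optimal on the H\"older scale: the result fails in $\rC^{m-1,\alpha}$ for every $m\ge2$ and $\alpha<1$. We also show that the limiting dissipation is purely atomic for gradient flows of smooth Fredholm energies in Hilbert spaces, without transversality conditions.
\end{abstract}

\maketitle

\section{Introduction}

A rate-independent system balances a frictional force against the differential of a slowly varying energy. In a finite-dimensional space $X$ it takes the form
\begin{equation}\label{DN0}\tag{DN$_0$}
\partial\Psi_0(u'(t))+\rD\cE_t(u(t))\ni0,\qquad t\in(0,T),
\end{equation}
where $\Psi_0:X\to[0,\infty)$ is convex and positively $1$-homogeneous. For a nonconvex energy the solutions may jump, and \eqref{DN0} does not say where they land. One way to decide this is to let $\eps\downarrow0$ in
\begin{equation}\label{DNe}\tag{DN$_\eps$}
\partial\Psi_\eps(u'(t))+\rD\cE_t(u(t))\ni0,\qquad\text{with, for instance, }\Psi_\eps(v)=\Psi_0(v)+\tfrac\eps2|v|^2 .
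\end{equation}
Building on \cite{EM}, Mielke, Rossi and Savar\'e \cite[Sec.~4.3]{MRS12} proved for $\rC^1$ energies that the solutions of \eqref{DNe} converge, up to subsequences, to a \emph{$\BV$ solution}. This is a locally stable curve obeying an energy balance in which viscosity survives only at jumps, through a Finsler cost. They proved the same for the incremental scheme with time step $\tau\ll\eps$, and extended the theory to infinite dimensions in \cite{MRS16}.

These results require $\Psi_0(v)>0$ for $v\neq0$. This condition bounds the variation of the solutions, and both the compactness and the chain rule behind the energy balance come from that bound. The aim of this paper is to remove the condition.

\medskip
\paragraph{\textbf{Degenerate dissipations.}}
Let $Y:=\{v:\Psi_0(v)=\Psi_0(-v)=0\}$ and $m:=\dim Y$, and write $u=y+z\in Y\oplus Y^\perp$. Then \eqref{DN0} becomes
\[
\rD_y\cE_t(y+z)=0,\qquad \partial\Psi_0(z')+\rD_z\cE_t(y+z)\ni0 .
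\]
This is the usual structure in solid mechanics, where $y$ is the displacement and $z$ an internal variable. The vanishing-viscosity analysis of such systems in \cite{MRSmulti,MR} uses an additional $L^1$ bound on $y_\eps'$. The bound is assumed, or derived from structural properties such as uniform convexity in $y$.

\medskip
\paragraph{\textbf{Singularly perturbed gradient flows.}}
The extreme case $\Psi_0=0$ is the equation $\eps u'+\rD\cE_t(u)=0$. The question here is whether the limit of the measures $\eps|u_\eps'|^2\Leb$ is purely atomic. Positive answers were given under transversality conditions in \cite{Zanini}, and for isolated critical points with a further local condition in \cite{AR}; see \cite{SS} for the discrete scheme. A different approximation, which allows well-separated components of critical points, is studied in \cite{AFKS}.

The closest work is that of Agostiniani, Rossi and Savar\'e \cite{ARS}, on nonsmooth energies in Hilbert spaces. If the critical values of every $\cE_t$ are negligible, they obtain \emph{Dissipative Viscosity} solutions, whose energy balance contains a defect measure. They prove that this measure is purely atomic if the critical set $\{(t,u):\rD\cE_t(u)=0\}$ is countably $\mathscr H^1$-rectifiable. This condition is generic, but it already fails when a rotationally invariant energy has a circle of equilibria during a time interval.

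\medskip
\paragraph{\textbf{BV solutions without BV estimates.}}
We show that no hypothesis on the equilibria is needed, and we determine how smooth the energy has to be.
\begin{enumerate}[(1)]
\item Let $\cE$ be of class $\rC^1$ and, if $m\ge2$, of class $\rC^{m-1,1}$ in $y$. Then the continuous and the discrete viscous approximations yield a $\BV$ solution (Theorem \ref{thm:main}). For $m=0$ this is the result of \cite{MRS12}, and for $m=1$ it needs no additional smoothness.
\item For every $m\ge2$ and $\alpha<1$ this is false in $\rC^{m-1,\alpha}$: the limiting viscous dissipation can be the Lebesgue measure (Theorem \ref{thm:sharp}).
\item For smooth energies with Fredholm Hessian on a Hilbert space, the defect measure of the gradient flow is always purely atomic (Corollary \ref{cor:atomic}).
\end{enumerate}
In (1) the component $z$, the energy, the power and the dissipation converge. The component $y$ need not converge, even for $\rC^\infty$ energies (Example \ref{ex:osc}). The solution is therefore a selection of cluster points, in the spirit of \cite{ARS}. It is a pointwise limit when the stable set contains no nontrivial continuum parallel to $Y$.

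The main tool is a Sard theorem along curves (Theorem \ref{thm:sard}). If $e(s)$ is a critical value of $F(x(s),\cdot)$, attained at $y(s)$, then $e'=\rD_xF(x,y)\,x'$ almost everywhere, \emph{however irregular $y(\cdot)$ is}. For constant $x$ this is Bates' form of the Morse--Sard theorem \cite{Bates}. The proof combines Yomdin's method of polynomial approximation \cite{Yomdin} with the quasi-convex decomposition of semialgebraic sets \cite{KP}.

\medskip
\paragraph{\textbf{Limitations.}}
We do not treat the nonsmooth energies of \cite{MRS16,MR,ARS}, and in infinite dimensions we consider only $\Psi_0=0$. If $y$ and $z$ relax at different rates, we exclude diffuse viscous dissipation but do not identify the jump cost (Remark \ref{rem:multi}).

\subsection*{Plan of the paper}
Section \ref{s:2} fixes the setting and gives one energy estimate for both approximations. Section \ref{s:3} introduces the jump cost and states the chain rule. Section \ref{s:4} contains the convergence theorem, Section \ref{s:5} the counterexamples, and Section \ref{s:6} the infinite-dimensional results. The arguments from semialgebraic geometry are collected in Section \ref{s:7}.

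\section{Degenerate dissipations and their viscous regularizations}\label{s:2}

\subsection{Dissipation and energy functionals}
Let $X$ be a finite-dimensional Euclidean space, identified with its dual, and let $B_R$ be the closed ball of radius $R$ about $0$. We fix
\begin{equation}\label{Psi}\tag{$\Psi$}
\text{a convex }\Psi:X\to[0,\infty)\quad\text{with}\quad\Psi(0)=0,\qquad\lim_{|v|\to\infty}\Psi(v)/|v|=\infty,
\end{equation}
and set $\Psi_\eps(v):=\eps^{-1}\Psi(\eps v)$. As $\eps\downarrow0$, these functions decrease to a convex, positively $1$-homogeneous function $\Psi_0\ge0$. This is the class of \cite{MRS12}, except that $\Psi_0$ may vanish at nonzero vectors.

The conjugate $\Psi^*$ is finite, continuous and nonnegative. Its zero set $K^*=\partial\Psi(0)$ is compact and convex, contains $0$, and has support function $\Psi_0$. We put
\[
Z:=\operatorname{span}K^*,\qquad Y:=Z^\perp=\{v:\Psi_0(v)=\Psi_0(-v)=0\},\qquad m:=\dim Y,
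\]
and denote by $\pi$ the orthogonal projection onto $Z$. Thus $\Psi_0=\Psi_0\circ\pi$. If $w_0$ lies in the relative interior of $K^*$, there is $c>0$ with
\begin{equation}\label{tilt}
c\,|\pi v|\le\Psi_0(v)-\la w_0,v\ra\qquad\text{for all }v\in X .
\end{equation}
For curves $\vartheta$ in a fixed ball, a bound on $\int\Psi_0(\vartheta')$ therefore bounds the length of $\pi\vartheta$.

On the energy we assume
\begin{equation}\label{En}\tag{$\cE$}
\cE\in\rC^1([0,T]\times X),\quad \cE\ge-C,\quad|\partial_t\cE|\le C(1+\cE^+),\quad \cE_0+\Psi_0\text{ has bounded sublevels}.
\end{equation}
The last condition is automatic for nondegenerate $\Psi_0$. The only other hypothesis is
\begin{equation}\label{Reg}\tag{R$_m$}
\begin{gathered}
\text{if $m\ge2$, the maps $Y\ni y\mapsto\cE_t(y+z)$ are of class $\rC^{m-1}$, and}\\
\text{$\rD_y^{m-1}\cE$ is Lipschitz in $y$, uniformly on bounded subsets of $[0,T]\times X$.}
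\end{gathered}
\end{equation}
Conditions \eqref{Psi}, \eqref{En} and \eqref{Reg} are in force in Sections \ref{s:2}--\ref{s:4}. The \emph{stable set} is
\[
S_t:=\{u\in X:-\rD\cE_t(u)\in K^*\}.
\]
Since $K^*\subset Z$, we have $\rD_y\cE_t=0$ on $S_t$.

For a function $z$ of bounded variation, $z'_\co$ denotes the diffuse part of its distributional derivative. We write $\Psi_0(z'_\co)$ for the measure $\Psi_0(\mathrm dz'_\co/\mathrm d\nu)\,\nu$, where $\nu$ is any positive measure with $z'_\co\ll\nu$.

\subsection{Viscous approximations and their energy estimate}
Given a partition $0=t_0<\dots<t_N=T$ with steps $\tau_n=t_n-t_{n-1}$, the incremental scheme is
\begin{equation}\label{IP}\tag{IP$_\eps$}
U^n\in\operatorname*{Argmin}_{U\in X}\Big\{\tau_n\Psi_\eps\Big(\frac{U-U^{n-1}}{\tau_n}\Big)+\cE_{t_n}(U)\Big\},\qquad n=1,\dots,N.
\end{equation}

\begin{definition}\label{def:approx}
Let $\eps_k\downarrow0$. A sequence $(u_k)\subset\AC([0,T];X)$ with $u_k(0)\to u_0$ is a \emph{viscous approximation} in either of the following cases.
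\begin{enumerate}[(a)]
\item $u_k$ solves \eqref{DNe} with $\eps=\eps_k$. We then put $\mu_k:=\la-\rD\cE_t(u_k),u_k'\ra\Leb$.
\item $u_k$ is the piecewise affine interpolant of a solution of \eqref{IP} with $\eps=\eps_k$, on a partition whose mesh is $o(\eps_k)$. We then let $\mu_k$ have density $d_n/\tau_n$ on $(t_{n-1},t_n)$, where $d_n:=\cE_{t_n}(U^{n-1})-\cE_{t_n}(U^n)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{le:energy}
Let $(u_k)$ be a viscous approximation and $w_k(t):=-\rD\cE_t(u_k(t))$. There are $R>0$ and $\eta_k\to0$ such that $|u_k|\le R$ and
\begin{gather}
\cE_t(u_k(t))+\mu_k([0,t])=\cE_0(u_0)+\int_0^t\partial_t\cE_s(u_k(s))\dd s+o(1)\quad\text{uniformly in }t,\label{bal}\\
\mu_k\ge\Big(\Psi_{\eps_k}(u_k')+\eps_k^{-1}\big(\Psi^*(w_k)-\eta_k\big)^+\Big)\Leb .\label{low}
\end{gather}
\end{lemma}

\begin{proof}
In case (a) the chain rule gives \eqref{bal}, and the Fenchel identity gives \eqref{low} with $\eta_k=0$. In case (b) put $h_n:=\tau_n/\eps_k$ and $V_n:=(U^n-U^{n-1})/h_n$. By minimality and by the definition of $d_n$,
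\begin{equation}\label{disc}
d_n\ge h_n\Psi(V_n),\qquad \cE_{t_n}(U^n)+d_n=\cE_{t_{n-1}}(U^{n-1})+\int_{t_{n-1}}^{t_n}\partial_t\cE_s(U^{n-1})\dd s .
\end{equation}
In both cases Gronwall's lemma and \eqref{En} bound the energies and $\int_0^T\Psi_0(u_k')\dd t$. Hence they bound $\cE_0+\Psi_0$ along the solutions (at the nodes, in case (b)), and so $|u_k|\le R$.

It remains to treat (b). The vectors $W_n:=-\rD\cE_{t_n}(U^n)\in\partial\Psi(V_n)$ are bounded and $\Psi(V_n)\le\la W_n,V_n\ra$. Thus the $V_n$ are bounded, and $\max_n|U^n-U^{n-1}|\to0$. Now \eqref{bal} follows from \eqref{disc} and uniform continuity. Moreover, uniformly in $n$ and in $t\in[t_{n-1},t_n]$,
\[
d_n/h_n=\la W_n,V_n\ra+o(1)=\Psi(V_n)+\Psi^*(W_n)+o(1)=\Psi(V_n)+\Psi^*(w_k(t))+o(1).
\]
Since also $d_n/h_n\ge\Psi(V_n)$, and $V_n=\eps_ku_k'$, we obtain \eqref{low}.
\end{proof}

\section{Contact potentials, Finsler costs and the chain rule}\label{s:3}

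\subsection{Truncated contact potentials}
Near the stable set, \eqref{low} does not control the length of the $Y$-component. We therefore switch off the viscous cost there. For $\eta\ge0$ let
\[
\bip_\eta(v,w):=\inf_{\eps>0}\Big(\Psi_\eps(v)+\eps^{-1}\big(\Psi^*(w)-\eta\big)^+\Big).
\]
The function $\bip:=\bip_0$ is the vanishing viscosity contact potential of \cite{MRS12}. Each $\bip_\eta$ is Borel and positively $1$-homogeneous in $v$, and is nonincreasing in $\eta$. Moreover $\Psi_0(v)\le\bip_\eta(v,w)\le C|v|$ for bounded $w$.

\begin{lemma}\label{le:p}
Let $0<\eta<1$.
\begin{enumerate}[\rm(P1)]
\item If $\Psi^*(w)\ge\sqrt\eta$, then $\la w,v\ra\le\bip(v,w)\le(1-\sqrt\eta)^{-1}\bip_\eta(v,w)$.
\item There is $c_\eta>0$ such that $\bip_\eta(v,w)\ge c_\eta|v|$ whenever $\Psi^*(w)\ge2\eta$.
\item $\bip(v,w)\le\bip_\eta(v,w)+\omega(\eta)|v|$, where $\omega(\eta)\to0$ as $\eta\downarrow0$.
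\end{enumerate}
\end{lemma}

\begin{proof}
We use the Fenchel inequality $\la\xi,v\ra\le\Psi_\eps(v)+\eps^{-1}\Psi^*(\xi)$. For (P1), take $\xi=w$ and note that $\Psi^*(w)-\eta\ge(1-\sqrt\eta)\Psi^*(w)$. For (P2), let $\xi$ range over a ball $B_{c_\eta}$ on which $\Psi^*\le\eta$. For (P3), let $|v|=1$. The function $q(\rho):=\inf_\eps(\Psi_\eps(v)+\rho/\eps)$ is concave and nondecreasing, so
\[
\bip(v,w)-\bip_\eta(v,w)\le q(\eta)-q(0)\le\Psi_{\sqrt\eta}(v)-\Psi_0(v)+\sqrt\eta .
\]
By Dini's theorem the right-hand side tends to $0$ uniformly in $v$.
\end{proof}

\begin{definition}[Finsler cost]
For $t\in[0,T]$, $\eta>0$ and $u_0,u_1\in B_R$ we set
\[
\Delta_t^{\eta,R}(u_0,u_1):=\inf\Big\{\int_0^1\bip_\eta\big(\vartheta',-\rD\cE_t(\vartheta)\big)\dd r:\ \vartheta\in\AC([0,1];B_R),\ \vartheta(0)=u_0,\ \vartheta(1)=u_1\Big\},
\]
and $\Delta_t(u_0,u_1):=\inf_R\sup_{\eta>0}\Delta^{\eta,R}_t(u_0,u_1)$.
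\end{definition}

The function $\Delta_t^{\eta,R}$ satisfies the triangle inequality and is at most $C_R|u_1-u_0|$, so it is Lipschitz. In the two classical cases the truncation has no effect, and $\Delta_t$ is given by the formula of \cite{MRS12}.

\begin{proposition}\label{prop:same}
Suppose that {\rm(a)} $\Psi_0(v)>0$ for all $v\ne0$, or that {\rm(b)} $\Psi(v)=\frac12|v|^2$, so that $\bip(v,w)=|v||w|$. Then
\[
\Delta_t(u_0,u_1)=\inf\Big\{\int_0^1\bip\big(\vartheta',-\rD\cE_t(\vartheta)\big)\dd r:\ \vartheta\in\AC([0,1];X),\ \vartheta(0)=u_0,\ \vartheta(1)=u_1\Big\}.
\]
\end{proposition}

The inequality $\le$ is clear. In case (a), curves of bounded cost have bounded length, and (P3) gives the reverse inequality. Case (b) is proved in Section \ref{ss:same}; it is not used in the proof of Theorem \ref{thm:main}.

\subsection{The chain rule along critical points}
Let $D\subset\R^l$ be closed and convex with nonempty interior, let $O\subset\R^m$ be open, and let $F\in\rC^1(D\times O)$. If $m\ge2$, assume that $F$ is of class $\rC^{m-1}$ in $y$ and that $\rD_y^{m-1}F$ is Lipschitz in $y$, uniformly on compact sets. Put
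\[
\operatorname{Crit}(x,e):=\{y\in O:\ F(x,y)=e,\ \rD_yF(x,y)=0\}.
\]

\begin{theorem}[Sard theorem along curves]\label{thm:sard}
Let $(x,e):[a,b]\to D\times\R$ be any map. For almost every $s$ at which it is differentiable,
\[
e'(s)=\rD_xF(x(s),y)\,x'(s)\qquad\text{for \emph{every} }y\in\operatorname{Crit}(x(s),e(s)).
\]
\end{theorem}

The proof is given in Section \ref{ss:sard}. We also need a version that includes Cantor parts.

\begin{corollary}\label{cor:chain}
Let $(x,e):[a,b]\to D\times\R$ have bounded variation, and let $\nu$ be a finite nonatomic positive measure with $x'_\co,e'_\co\ll\nu$. Then for $\nu$-a.e.\ $s$
\[
\frac{\mathrm de'_\co}{\mathrm d\nu}(s)=\rD_xF(x(s),y)\,\frac{\mathrm dx'_\co}{\mathrm d\nu}(s)\qquad\text{for every }y\in\operatorname{Crit}(x(s),e(s)).
\]
\end{corollary}

\begin{proof}
Let $\rho(s)$ be $s$ plus the variation of $(x,e)$ on $[a,s]$, and let $\nu_0:=\rho'_\co$. Interpolating affinely across the jumps, we write $(x,e)=c\circ\rho$ with a Lipschitz curve $c$ in $D\times\R$. Preimages under $\rho$ of Lebesgue null sets are $\nu_0$-null, and $c'\circ\rho$ is the density of $(x,e)'_\co$ with respect to $\nu_0$; cf.\ \cite[Sec.~6.2]{MRS12}. Theorem \ref{thm:sard} applied to $c$ gives the claim for $\nu_0$. The identity is linear in the densities, and these vanish on the part of $\nu$ singular to $\nu_0$. The claim for $\nu$ follows.
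\end{proof}

By \eqref{Reg}, both results apply to $F(x,y)=\cE_t(y+z)$ with $x=(t,z)$. A first consequence is that the truncated cost still controls the energy drop.

\begin{proposition}\label{prop:drop}
For all $t\in[0,T]$ and $u_0,u_1\in X$ we have $\cE_t(u_0)-\cE_t(u_1)\le\Delta_t(u_0,u_1)$.
\end{proposition}

\begin{proof}
Write $f=\cE_t$ and suppose that $\gamma:=f(u_0)-f(u_1)-\sup_\eta\Delta_t^{\eta,R}(u_0,u_1)>0$ for some $R$. Take $\eta_j\downarrow0$ and almost optimal curves $\vartheta_j$ for $\Delta_t^{\eta_j,R}(u_0,u_1)$. Put
\[
m_j(r):=\frac1{1-\sqrt{\eta_j}}\int_0^r\bip_{\eta_j}\big(\vartheta_j',-\rD f(\vartheta_j)\big),\qquad h_j(r):=f(u_0)-f(\vartheta_j(r))-m_j(r).
\]
Then $h_j(0)=0$, and $h_j(1)>\gamma/2$ for large $j$. For $s\in[\gamma/4,\gamma/2]$ let $r_j(s)$ be the first $r$ with $h_j(r)=s$. By (P1), $h_j$ is nonincreasing on every interval where $\Psi^*(-\rD f(\vartheta_j))>\sqrt{\eta_j}$. The points $v_j(s):=\vartheta_j(r_j(s))$ therefore satisfy
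\[
\Psi^*\big(-\rD f(v_j(s))\big)\le\sqrt{\eta_j}.
\]

Since $r_j$ is increasing, \eqref{tilt} shows that $\pi v_j$ and $m_j\circ r_j$ have uniformly bounded variation. By Helly's theorem a subsequence of these pairs converges pointwise to some $(z,M)$, and
\[
\Psi_0(z(s')-z(s))\le M(s')-M(s)\qquad\text{for }s<s'.
\]
For each $s$ choose a cluster point $v(s)$ of $(v_j(s))_j$. Then $v(s)\in S_t$, $\pi v(s)=z(s)$ and $f(v(s))=f(u_0)-s-M(s)$. Theorem \ref{thm:sard} gives, for almost every $s$,
\[
-1-\dot M(s)=\la\rD f(v(s)),\dot z(s)\ra\ge-\Psi_0(\dot z(s))\ge-\dot M(s),
\]
which is impossible.
\end{proof}

\section{$\BV$ solutions and the viscous limit}\label{s:4}

\subsection{$\BV$ solutions}
Let $u:[0,T]\to X$ be bounded, with $z:=\pi u$ of bounded variation. We denote by $u(t_-)$ and $u(t_+)$ the \emph{sets} of cluster points of $u(s)$ as $s\uparrow t$ and $s\downarrow t$. We define
\[
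\Var(u;[0,t]):=\Psi_0(z'_\co)([0,t])+\sum_{0<s\le t}\ \sup_{u_-\in u(s_-)}\Delta_s(u_-,u(s))+\sum_{0\le s<t}\ \sup_{u_+\in u(s_+)}\Delta_s(u(s),u_+).
\]

\begin{definition}\label{def:BV}
A bounded Borel curve $u:[0,T]\to X$ with $\pi u\in\BV([0,T];Z)$ is a \emph{$\BV$ solution} if
\begin{gather}
-\rD\cE_t(u(t))\in K^*\quad\text{for all $t$ outside a countable set},\label{Sloc}\tag{S$_{\rm loc}$}\\
\Var(u;[0,t])+\cE_t(u(t))=\cE_0(u(0))+\int_0^t\partial_t\cE_s(u(s))\dd s\quad\text{for all }t\in[0,T].\label{EB}\tag{E}
\end{gather}
\end{definition}

For nondegenerate $\Psi_0$ this is the notion of \cite{MRS12}, by Proposition \ref{prop:same}. For $\Psi_0=0$, the balance \eqref{EB} says that energy is dissipated only at jumps.

\subsection{Viscous limit}

\begin{theorem}[Convergence to $\BV$ solutions]\label{thm:main}
Assume \eqref{Psi}, \eqref{En} and \eqref{Reg}, and let $(u_k)$ be a viscous approximation, time-continuous or time-discrete. There are a subsequence, not relabeled, and a $\BV$ solution $u$ with $u(0)=u_0$ that have the following properties.
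\begin{enumerate}[\rm(1)]
\item For every $t$, the value $u(t)$ is a cluster point of $(u_k(t))$, and
\[
\pi u_k(t)\to z(t):=\pi u(t),\qquad\cE_t(u_k(t))\to\cE_t(u(t)),\qquad\mu_k([0,t])\to\Var(u;[0,t]).
\]
Moreover $\partial_t\cE_t(u_k(t))\to\partial_t\cE_t(u(t))$ in $L^1(0,T)$.
\item With $\nu:=\Leb+|z'_\co|$ we have
\[
\partial\Psi_0\Big(\frac{\mathrm dz'_\co}{\mathrm d\nu}(t)\Big)+\rD\cE_t(u(t))\ni0\qquad\text{for $\nu$-a.e.\ }t.
\]
For every $t$ and all $u_\pm\in u(t_\pm)$,
\[
\cE_t(u_-)-\cE_t(u(t))=\Delta_t(u_-,u(t)),\qquad\cE_t(u(t))-\cE_t(u_+)=\Delta_t(u(t),u_+).
\]
\item For every $t$, either $u_k(t)\to u(t)$, or all cluster points of $(u_k(t))$ lie in one connected component of $S_t\cap(z(t)+Y)$.
\end{enumerate}
If, for all $t$ outside a countable set, the sets $S_t\cap(z+Y)$, $z\in Z$, are totally disconnected, then the subsequence can be chosen so that $u_k(t)\to u(t)$ for every $t$.
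\end{theorem}

In particular, every pointwise limit of a viscous approximation is a $\BV$ solution. For $m=0$ the last hypothesis always holds.

\begin{proof}
\textbf{Step 1: compactness.} We use the notation of Lemma \ref{le:energy}. The masses of $\mu_k$ are bounded. By \eqref{low} and \eqref{tilt}, so are the variations of $\pi u_k$, and $\Psi^*(w_k)\to0$ in $L^1(0,T)$. Along a subsequence,
\[
\pi u_k(t)\to z(t)\ \text{ and }\ \mu_k([0,t])\to M(t)\ \text{ for all }t,\qquad\partial_t\cE_t(u_k)\rightharpoonup^*P\ \text{ in }L^\infty(0,T),
\]
and $\Psi^*(w_k(t))\to0$ for all $t$ in a Borel set $G$ of full measure. By \eqref{bal} and \eqref{low},
\begin{gather}
\cE_t(u_k(t))\to e(t):=\cE_0(u_0)+\int_0^tP\dd s-M(t)\qquad\text{for all }t,\label{elim}\\
\Psi_0(z(b)-z(a))\le M(b)-M(a)\qquad\text{for }a<b.\label{zM}
\end{gather}
Fix a countable dense set $J\subset[0,T]$ containing $0$, $T$ and the discontinuity points of $M$ and $z$. Passing to a further subsequence, we may assume that $u_k(t)$ converges for all $t\in J$.

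Let $U(t)$ be the compact set of cluster points of $(u_k(t))$. On $U(t)$ we have $\pi=z(t)$ and $\cE_t=e(t)$, and $U(t)\subset S_t$ for $t\in G$. The map $U$ is Borel, since $\operatorname{dist}(v,U(t))=\liminf_k|v-u_k(t)|$. Following an idea of \cite{DFT}, we choose a Borel selection $u(t)\in U(t)$ that maximizes $\partial_t\cE_t$ on $U(t)$. By Fatou's lemma,
\begin{equation}\label{fatou}
\partial_t\cE_t(u(t))=\limsup_k\partial_t\cE_t(u_k(t))\ge P(t)\qquad\text{for a.e.\ }t.
\end{equation}

\textbf{Step 2: the diffuse part.} Let $\bar\nu:=\Leb+|z'_\co|+M'_\co$, and let $\alpha,\zeta,\beta$ be the densities of $\Leb,z'_\co,M'_\co$ with respect to $\bar\nu$. Differentiating \eqref{zM} gives $\Psi_0(\zeta)\le\beta$. By \eqref{elim}, the density of $e'_\co$ is $P\alpha-\beta$. Corollary \ref{cor:chain} shows that, for $\bar\nu$-a.e.\ $t$ and every $v\in S_t$ with $\pi v=z(t)$ and $\cE_t(v)=e(t)$,
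\begin{equation}\label{key}
\beta+\big(\partial_t\cE_t(v)-P\big)\alpha=\la-\rD\cE_t(v),\zeta\ra\le\Psi_0(\zeta)\le\beta .
\end{equation}
For $t\in G$ we take $v=u(t)$. For $t\notin G\cup J$ we take for $v$ a cluster point of $u(t_j)$ with $G\ni t_j\to t$; it is admissible because $z$ and $e$ are continuous at $t$. Since $\alpha=0$ $\bar\nu$-a.e.\ outside $G$, \eqref{fatou} shows that $(\partial_t\cE_t(v)-P)\alpha\ge0$ in both cases. Hence equality holds throughout \eqref{key}, and
\begin{equation}\label{diffuse}
M'_\co=\Psi_0(z'_\co),\qquad P(t)=\partial_t\cE_t(u(t))\ \text{ a.e.}
\end{equation}
The powers $\partial_t\cE_t(u_k)$ are bounded, and their weak$^*$ limit equals their upper limit. They therefore converge in $L^1$.

\textbf{Step 3: the jumps.} Fix $t$ and $\eta>0$. Choose $h>0$ such that $\Psi^*(-\rD\cE_s)$ and $\Psi^*(-\rD\cE_t)$ differ by at most $\eta/2$ on $B_R$ whenever $|s-t|\le h$. Let $a<b$ be within distance $h$ of $t$. If $\eta_k\le\eta/2$, then \eqref{low} gives
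\[
\mu_k([a,b])\ge\int_a^b\bip_\eta\big(u_k',-\rD\cE_t(u_k)\big)\dd s\ge\Delta_t^{\eta,R}(u_k(a),u_k(b)).
\]
Let $u_a\in U(a)$, $u_b\in U(b)$ and $c\in J\cap(a,b)$. We pass to the limit in this estimate on $[a,c]$ along a subsequence with $u_k(a)\to u_a$, and on $[c,b]$ along a subsequence with $u_k(b)\to u_b$. In both cases $u_k(c)\to u(c)$, so the triangle inequality yields
\[
\Delta_t^{\eta,R}(u_a,u_b)\le M(b)-M(a).
\]
Taking $b=t$ and $a\uparrow t$, we find for all $u_-\in u(t_-)$, $v\in U(t)$ and $\eta>0$
\begin{equation}\label{jump}
\Delta_t^{\eta,R}(u_-,v)\le M(t)-M(t_-)=e(t_-)-e(t)=\cE_t(u_-)-\cE_t(v).
\end{equation}
With Proposition \ref{prop:drop} this gives
\[
\Delta_t(u_-,u(t))=\cE_t(u_-)-\cE_t(u(t))=M(t)-M(t_-).
\]
The argument on the right of $t$ is the same. Together with \eqref{diffuse}, this proves that $M(t)=\Var(u;[0,t])$. By \eqref{elim} and \eqref{diffuse} we obtain \eqref{EB}, statement (1), and the jump conditions in (2).

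\textbf{Step 4: stability.} Let $t\notin J$. Choose $G\ni t_j\uparrow t$ with $u(t_j)\to\bar u$. Then $\bar u\in S_t\cap(z(t)+Y)$. Let $v\in U(t)$ with $v\ne\bar u$. By \eqref{jump} there are curves $\vartheta_j$ in $B_R$ from $\bar u$ to $v$ with
\[
\int_0^1\bip_{1/j}\big(\vartheta_j',-\rD\cE_t(\vartheta_j)\big)\dd r\to0 .
\]
A subsequence of their images converges in the Hausdorff distance to a continuum $\Gamma$ containing $\bar u$ and $v$. Since $\pi v=\pi\bar u$, \eqref{tilt} shows that the lengths of $\pi\vartheta_j$ tend to $0$. Hence $\Gamma\subset z(t)+Y$.

Suppose that $x\in\Gamma\setminus S_t$. Then $\Psi^*(-\rD\cE_t)\ge2\eta>0$ on a ball $x+B_{2r}$ that does not contain both $\bar u$ and $v$. For large $j$, the curve $\vartheta_j$ has length at least $r$ inside this ball. By (P2) its cost is at least $c_\eta r$, a contradiction.

Thus $U(t)$ lies in the component of $S_t\cap(z(t)+Y)$ that contains $\bar u$. This proves \eqref{Sloc} and (3). We may now take $v=u(t)$ in \eqref{key} for $\bar\nu$-a.e.\ $t$, and \eqref{diffuse} gives $\la-\rD\cE_t(u(t)),\zeta\ra=\Psi_0(\zeta)$. This is the inclusion in (2). For the last assertion, add the exceptional times to $J$ and use (3).
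\end{proof}

\begin{remark}[Arbitrary viscosities]\label{rem:multi}
Steps 1 and 2 do not depend on the scaling of $\Psi_\eps$. Let $u_k$ solve $\partial\Phi_k(u_k')+\rD\cE_t(u_k)\ni0$, where $\Phi_k\ge\Psi_0$ are finite, convex and superlinear, $\Phi_k(0)=0$, and $\Phi_k\to\Psi_0$ pointwise. Then $\Phi_k^*\to\infty$ locally uniformly outside $K^*$, so $\operatorname{dist}(w_k,K^*)\to0$ in measure, and \eqref{diffuse} follows as above. In particular, finite-dimensional multi-rate systems as in \cite{MRSmulti} have no diffuse viscous dissipation under \eqref{En} and \eqref{Reg}, without any bound on $y_k'$.
\end{remark}

\section{Optimality}\label{s:5}

We first show that pointwise convergence of the $Y$-component cannot be added to Theorem \ref{thm:main}.

\begin{example}\label{ex:osc}
Let $X=\R^2$ and $\Psi(v)=\frac12|v|^2$. Take $\chi_k\in\rC_c^\infty(0,1)$ with disjoint supports and $\chi_k=1$ near $2^{-k}$. Let $W\ge0$ be smooth, equal to $0$ on $[-2,2]^2$ and to $|x|^2$ near infinity. If $\eps_k\downarrow0$ fast enough, then
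\[
\cE_t(x):=W(x)-x_1\sum_k\eps_k\,k\cos(kt)\,\chi_k(x_2)
\]
is of class $\rC^\infty$ and satisfies \eqref{En}. The curves $u_k(t)=(\sin kt,2^{-k})$ solve $\eps_ku_k'+\rD\cE_t(u_k)=0$, and no subsequence converges almost everywhere.
\end{example}

\begin{theorem}[Diffuse dissipation below the threshold]\label{thm:sharp}
Let $\Psi_0$ be any dissipation potential with $m\ge2$, let $\Psi=\Psi_0+\frac12|\cdot|^2$, and let $0<\alpha<1$ and $T=\frac12$. There are an energy $\cE\in\rC^\infty([0,T];\rC^{m-1,\alpha}_{\rm loc}(X))$ satisfying \eqref{En} and a time-continuous viscous approximation $(u_k)$ such that $\pi u_k\equiv0$ and, uniformly in $t$,
\[
\cE_t(u_k(t))\to-t,\qquad\partial_t\cE_t(u_k(t))\to0,\qquad\mu_k([0,t])\to t .
\]
Consequently no selection of cluster points of $(u_k(t))$ satisfies \eqref{EB}, whatever cost is assigned to the jumps.
\end{theorem}

We use the following case of Whitney's extension theorem \cite[Ch.~VI]{Stein}, for $m\ge2$.
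\begin{itemize}
\item[(W)] Let $m-1<d\le m$, let $H\subset\R^m$ be bounded, and let $|f(x)-f(x')|\le C|x-x'|^d$ on $H$. Then $f$ extends to a function in $\rC_c^{m-1,d-m+1}(\R^m)$ whose derivatives of orders $1,\dots,m-1$ vanish on $H$.
\end{itemize}

\begin{proof}
It suffices to treat $X=Y=\R^m$. In the general case one adds $|z|^2$ to the energy and keeps $z\equiv0$, using $0\in\partial\Psi_0(v)$ for $v\in Y$.

\textbf{Step 1: Whitney's arc \cite{Whitney}.} Let $b:=2^m$, and choose $r<\frac12$ so that the number $d$ defined by $br^d=1$ lies in $(m-1+\alpha,m)$. Let $A_1,\dots,A_b$ be homotheties of ratio $r$ mapping $Q=[0,1]^m$ onto disjoint cubes in its interior. Let $p_0,p_1$ be the centers of two opposite faces of $Q$. Choose disjoint polygonal arcs $\gamma_0,\dots,\gamma_b$ joining, in this order, $p_0$ to $A_1p_0$, each $A_ip_1$ to $A_{i+1}p_0$, and $A_bp_1$ to $p_1$. Apart from their endpoints, they run in the interior of $Q$ and outside the small cubes.

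The compact set $\Gamma=\bigcup_i\gamma_i\cup\bigcup_iA_i\Gamma$ is an arc from $p_0$ to $p_1$. The conditions
\[
f=-i/b\ \text{ on }\gamma_i,\qquad f(A_ix)=(f(x)-i+1)/b
\]
define a continuous function on $\Gamma$, which is monotone from $0$ to $-1$. It is constant near each $\gamma_i$. By compactness, two points of $\Gamma$ that have different values of $f$ and do not lie in the same cube $A_iQ$ are at distance at least some $c>0$. By self-similarity, $|f(x)-f(x')|\le C|x-x'|^d$ on $\Gamma$. We extend $f$ by (W), and put $\beta:=d-m+1>\alpha$.

\textbf{Step 2: a staircase along the arc.} For small $\delta>0$, follow $\Gamma$ by a nearest-neighbor walk in $\delta\mathbb Z^m$ and erase its loops. This gives a self-avoiding lattice path $x_0,\dots,x_N$ and points $g_0=p_0,g_1,\dots,g_N=p_1$, weakly ordered along $\Gamma$, with $|x_i-g_i|\le C\delta$. The numbers $a_i:=-f(g_i)$ satisfy $0\le a_{i+1}-a_i\le C\delta^d$.

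Let $\psi:\R\to[0,1]$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. Put $e_i:=(x_{i+1}-x_i)/\delta$. On the $\delta/4$-neighborhood of the edge $[x_i,x_{i+1}]$, in the maximum norm, set
\[
g(x):=-a_i-(a_{i+1}-a_i)\,\psi\big(\la x-x_i,e_i\ra/\delta\big).
\]
Two such neighborhoods meet only around a common vertex, where both formulas give the same constant. Let $\chi$ be a cutoff supported in their union, equal to $1$ near the path, with $|\rD^j\chi|\le C_j\delta^{-j}$. Put $\varphi:=\chi\,(g-f)$.

Since $f$ is flat on $\Gamma$, we have $|\rD^j\varphi|\le C\delta^{d-j}$ for $j\le m-1$, and the $\beta$-H\"older seminorm of $\rD^{m-1}\varphi$ is bounded independently of $\delta$. Hence
\begin{equation}\label{phi}
\|\varphi\|_{\rC^{m-1,\alpha}}\le C\delta^{\beta-\alpha}.
\end{equation}

\textbf{Step 3: descending the staircase.} Choose $0=t_0<\dots<t_N=1$ with $|t_i-a_i|\le\delta$, and nonnegative $b_i\in\rC_c^\infty(t_i,t_{i+1})$ with integral $\delta$. For $\eps>0$ and $\lambda\in[0,1]$ consider
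\[
\xi'=\lambda b_i(t)+\frac{a_{i+1}-a_i}{\eps\delta}\,\psi'(\xi/\delta),\qquad\xi(t_i)=0 .
\]
The solution is nondecreasing. The value $\xi(t_{i+1})$ is $0$ for $\lambda=0$ and at least $\delta$ for $\lambda=1$, so it equals $\delta$ for some $\lambda_i\in[0,1]$. With this choice put $v:=x_i+\xi e_i$ and $\ell:=\eps\lambda_ib_ie_i$ on $[t_i,t_{i+1}]$. Then on $[0,1]$
\begin{equation}\label{track}
\eps v'+\rD(f+\varphi)(v)=\ell,\qquad|f(v(t))+t|\le C\delta,\qquad\|\ell\|_{\rC^k}\le C(\delta,k)\,\eps .
\end{equation}

\textbf{Step 4: a single energy.} Let $\sigma_k:=4^{-k}$, and let $\zeta\in\rC_c^\infty(-\frac12,\frac12)$ equal $1$ on $[-\frac14,\frac14]$. The functions
\[
\zeta_k(t,x):=\zeta\big(1+(t+f(x))/\sigma_k\big)
\]
have disjoint supports in $[0,T]\times\operatorname{supp}f$. Let $W\ge0$ be smooth, zero on a large ball containing $\operatorname{supp}f$ and all the paths, and equal to $|x|^2$ near infinity. With $\varphi_k,v_k,\ell_k$ corresponding to parameters $\delta_k,\eps_k$, define
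\[
\cE_t(x):=W(x)+f(x)+\sum_{k\ge1}\zeta_k(t,x)\big(\varphi_k(x)-\la\ell_k(t+\sigma_k),x\ra\big),\qquad u_k(t):=v_k(t+\sigma_k).
\]
By \eqref{phi} and \eqref{track}, we can choose first $\delta_k\downarrow0$ and then $\eps_k\downarrow0$ so that
\begin{itemize}
\item the $k$-th summand has norm at most $2^{-k}$ in $\rC^k([0,T];\rC^{m-1,\alpha}(\R^m))$;
\item $\|\ell_k\|_{\rC^1}\le1/k$ and $|f(u_k(t))+t+\sigma_k|\le\sigma_k/8$.
\end{itemize}
Then $\cE$ has the stated regularity and satisfies \eqref{En}. Near the graph of $u_k$ we have $\zeta_k=1$, and all other $\zeta_j$ vanish. Hence $\eps_ku_k'+\rD\cE_t(u_k)=0$, while $\cE_t(u_k(t))\to-t$ and $\partial_t\cE_t(u_k(t))\to0$ uniformly. The energy identity gives $\mu_k([0,t])\to t$. Along a subsequence the initial data converge.

Finally, every selection $u$ of cluster points has $\pi u\equiv0$, $\cE_t(u(t))=-t$ and $\partial_t\cE_t(u(t))=0$. So \eqref{EB} would express the function $t\mapsto t$ as a sum of jumps.
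\end{proof}

\section{Gradient flows in infinite dimensions}\label{s:6}

Let $V$ be a separable Hilbert space and $n\in\{2,3,\dots,\infty\}$. In this section we assume the following about $\cE:[0,T]\times V\to\R$.
\begin{itemize}
\item[(F)] The maps $\cE$ and $\rD\cE$ are of class $\rC^1$ in $(t,u)$, and the derivatives of $\cE$ in $u$ up to order $n$ exist and are continuous in $(t,u)$. At every critical point, $\rD^2\cE_t(u):V\to V^*$ is Fredholm, with kernel of dimension at most $n$.
\end{itemize}
For $n=\infty$ there is no restriction on the kernel.

\begin{theorem}\label{thm:fred}
Assume {\rm(F)}. Then the critical values of each $\cE_t$ are negligible. Moreover, let $e\in\BV([0,T])$ be such that $e(t)$ is a critical value of $\cE_t$ for all $t$ outside a countable set. Then $e$ has no Cantor part, and for a.e.\ $t$
\[
\dot e(t)=\partial_t\cE_t(u)\qquad\text{for every critical point $u$ of $\cE_t$ with }\cE_t(u)=e(t).
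\]
\end{theorem}

\begin{proof}
We use the Lyapunov--Schmidt reduction. Let $\bar u$ be critical for $\cE_{\bar t}$, and let $N$ be the kernel of the Hessian. The Hessian is symmetric and Fredholm, hence invertible on $N^\perp$. By the implicit function theorem, the solutions of $\rD\cE_t(u)|_{N^\perp}=0$ near $(\bar t,\bar u)$ are the points $u=\bar u+y+h(t,y)$ with $y\in N$ small. Here $h$ takes values in $N^\perp$, is of class $\rC^1$, and has continuous $y$-derivatives up to order $n-1$. The function $F(t,y):=\cE_t(\bar u+y+h(t,y))$ satisfies
\[
\partial_tF(t,y)=\partial_t\cE_t(u),\qquad\rD_yF(t,y)=\rD\cE_t(u)|_N .
\]
Thus $F$ is of class $\rC^1$ and has continuous $y$-derivatives up to order $n\ge\dim N$. Countably many such neighborhoods cover the critical set.

The first claim now follows from the Morse--Sard theorem. For the second, apply Corollary \ref{cor:chain} in each neighborhood, with $x(t)=t$ and $\nu=\Leb+|e'_\co|$. For $\nu$-a.e.\ $t$ we obtain
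\[
\frac{\mathrm de'_\co}{\mathrm d\nu}(t)=\partial_t\cE_t(u)\,\frac{\mathrm d\Leb}{\mathrm d\nu}(t)
\]
for every critical point $u$ at level $e(t)$, and there is at least one such point.
\end{proof}

\begin{corollary}\label{cor:atomic}
Assume {\rm(F)}.
\begin{enumerate}[\rm(1)]
\item Let $u:[0,T]\to V$ be such that $r\mapsto\partial_t\cE_r(u(r))$ is integrable, and let $\mu$ be a finite positive measure. Suppose that, for all $s\le t$ outside a countable set,
\[
\rD\cE_t(u(t))=0,\qquad\mu([s,t])+\cE_t(u(t))=\cE_s(u(s))+\int_s^t\partial_t\cE_r(u(r))\dd r .
\]
Then $\mu$ is purely atomic.
\item Let $V\subset H\subset V^*$ be a Hilbert triple. Suppose that $\cE$ and $\partial_t\cE$ are bounded on bounded sets, and that bounded sequences $(t_j,v_j)$ with $\rD\cE_{t_j}(v_j)\to0$ in $V^*$ are precompact. Let $\eps_k\downarrow0$, and let $u_k\in H^1(0,T;H)$ be solutions of $\eps_ku_k'+\rD\cE_t(u_k)=0$ that are uniformly bounded in $V$ and satisfy the energy identity. Then every weak$^*$ limit point $\mu$ of $\eps_k\|u_k'\|_H^2\Leb$ is purely atomic.
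\end{enumerate}
\end{corollary}

\begin{proof}
\textbf{Ad (1).} Outside a countable set, $\cE_t(u(t))$ coincides with a $\BV$ function $e$ such that $e'=\partial_t\cE_t(u)\Leb-\mu$. By Theorem \ref{thm:fred}, $e'_\co=\partial_t\cE_t(u)\Leb$.

\textbf{Ad (2).} The energy identity gives $\int_0^T\|\rD\cE_t(u_k)\|_H^2\dd t\le C\eps_k$. Along a subsequence, $\rD\cE_t(u_k(t))\to0$ for a.e.\ $t$, and $\cE_t(u_k(t))$ converges for all $t$ to a $\BV$ function $e(t)$. We may also assume that $\partial_t\cE_t(u_k)\rightharpoonup^*P$, so that $e'=P\Leb-\mu$ on $(0,T)$.

For a.e.\ $t$ the sequence $(u_k(t))$ is precompact, and its cluster points are critical at level $e(t)$. By the compactness assumption, $e(t)$ is then a critical value at every continuity point of $e$. Theorem \ref{thm:fred} shows that $\partial_t\cE_t(u_k(t))\to\dot e(t)$ a.e., and that $e'_\co=\dot e\,\Leb=P\Leb$.
\end{proof}

The Dissipative Viscosity solutions of \cite{ARS} satisfy the relations in (1). By \cite[Theorem~1]{ARS}, they exist for every initial datum if the energy is $\lambda$-convex on $H$, has compact sublevels and controlled power, and has negligible critical values. Under (F) the last condition is automatic, and \emph{all} these solutions have purely atomic defect measure.

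An example is the Allen--Cahn energy
\[
\cE_t(u)=\int_\Omega\Big(\tfrac12|\nabla u|^2+\tfrac14(u^2-1)^2-\ell(t)u\Big)\dd x\qquad\text{on }V=H^1_0(\Omega),
\]
with $\Omega$ a bounded domain of dimension at most $3$. Its differential is the Riesz map plus a compact map, and (F) holds with $n=\infty$. The corollary therefore applies to every load $\ell\in\rC^1([0,T];L^2(\Omega))$, with no genericity assumption.

\section{Auxiliary results}\label{s:7}

We use the basic properties of semialgebraic sets \cite{vdD}: $\rC^1$ cell decomposition, definable choice, and the finiteness of the set of critical values of a polynomial. We also use the following three results.
\begin{itemize}
\item[(KP)] Every semialgebraic set is a finite union of subsets in each of which any two points are joined by an arc of length at most a constant times their distance \cite{KP}.
\item[(Y)] Let $q\subset\R^m$ be a closed cube of side $\delta$ and $P$ a polynomial of degree at most $k$. Then $q\cap\{P\le0\}$ has at most $C$ components, and two points of a component are joined in it by a curve of length at most $C\delta$. Here $C=C(m,k)$ \cite[Ch.~4]{YC}.
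\item[(B)] For $m\ge2$, the critical values of a function in $\rC^{m-1,1}(\R^m)$ are negligible \cite{Bates}.
\end{itemize}

\subsection{Polynomials with a critical zero}
Let $m\ge2$ and $I:=[0,1]^m$. Let $\cP$ be the space of polynomials on $\R^m$ of degree at most $m-1$, with the supremum norm on $I$. Put
\[
\Sigma:=\{P\in\cP:\ P(\xi)=0\text{ and }\rD P(\xi)=0\text{ for some }\xi\in I\}.
\]

\begin{lemma}\label{le:disc}
There are Lipschitz functions $\Lambda_1,\dots,\Lambda_n:\cP\to\R$ such that $\Sigma\subset\bigcup_i\{\Lambda_i=0\}$ and $\Lambda_i(P+c)=\Lambda_i(P)+c$ for all $c\in\R$.
\end{lemma}

\begin{proof}
Write $P=R+c$ with $R(0)=0$. The set $\Sigma$ is semialgebraic, and for each $R$ it contains $R+c$ for only finitely many $c$. It is therefore a finite union of graphs $c=\phi(R)$ of semialgebraic functions. On each graph choose a semialgebraic map $\xi(R)\in I$ with
\[
R(\xi(R))+\phi(R)=0,\qquad\rD R(\xi(R))=0 .
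\]
After a finite subdivision, the domains are $\rC^1$ submanifolds on which $\phi$ and $\xi$ are of class $\rC^1$. Differentiating the first identity in a tangent direction $\dot R$ and using the second, we get $\mathrm d\phi(R)[\dot R]=-\dot R(\xi(R))$. Hence $|\mathrm d\phi(R)[\dot R]|\le\|\dot R\|$.

By (KP), a further finite subdivision makes each $\phi$ Lipschitz. We extend it to a Lipschitz function of all $R$ and set $\Lambda(R+c):=c-\phi(R)$.
\end{proof}

\subsection{The Sard theorem along curves}\label{ss:sard}

\begin{lemma}\label{le:family}
For every $m\ge0$ there is $\theta\in(0,\frac12]$ with the following property. Let $Q\subset\R^m$ be a closed cube, let $A\subset\R$, and let $G_s\in\rC^1(Q)$, $s\in A$, satisfy
\begin{equation}\label{transl}
\sup_Q|G_s-G_{s'}-(s-s')|\le\theta\,|s-s'|\qquad\text{for all }s,s'\in A.
\end{equation}
If $m\ge2$, assume also that the derivatives $\rD^{m-1}G_s$ exist and have a common Lipschitz constant. Then the set of $s\in A$ for which $0$ is a critical value of $G_s$ is negligible.
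\end{lemma}

\begin{proof}
Let $H$ be the set of $y\in Q$ such that $G_s(y)=0$ and $\rD G_s(y)=0$ for some $s\in A$. By \eqref{transl} this $s=\sigma(y)$ is unique, and
\begin{equation}\label{comp}
\tfrac12|s-\sigma(y)|\le|G_s(y)|\le2|s-\sigma(y)|\qquad\text{for all }y\in H,\ s\in A .
\end{equation}
We must show that $\sigma(H)$ is negligible. For $m=0$ it has at most one point. For $m=1$, \eqref{comp} gives $|\sigma(y')-\sigma(y)|\le2|G_{\sigma(y)}(y')|=o(|y'-y|)$. Thus $\sigma$ has derivative zero relative to $H$, and its image is negligible.

Now let $m\ge2$. Let $\Pi:\rC^0(I)\to\cP$ be the $L^2(I)$-orthogonal projection. Choose $\theta$ so that $\theta\,\|\Pi\|\operatorname{Lip}(\Lambda_i)\le\frac12$ for all $i$. Below, $C$ depends only on $m$ and on the common Lipschitz constant.

\textbf{Step 1.} \emph{For every cube $q=y_q+\delta I\subset Q$, the set $H\cap q$ is the union of sets $H_1,\dots,H_n$ with $\operatorname{diam}\sigma(H_i)\le C\delta^m$.}

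Put $g_s(\xi):=G_s(y_q+\delta\xi)$ and $P_s:=\Pi g_s$. By Taylor's formula, $g_s$ is within $C\delta^m$ of $\cP$ in the $\rC^1$ norm. Since $\Pi$ is a bounded projection onto a finite-dimensional space,
\begin{equation}\label{taylor}
\|g_s-P_s\|_{\rC^1(I)}\le C\delta^m .
\end{equation}
Let $y=y_q+\delta\xi\in H$ and $s=\sigma(y)$. Then $|P_s(\xi)|+|\rD P_s(\xi)|\le C\delta^m$. Subtracting from $P_s$ its affine part at $\xi$ gives an element of $\Sigma$. Hence $|\Lambda_i(P_s)|\le C\delta^m$ for some $i$, and we put $y$ into $H_i$.

By \eqref{transl}, $\|P_s-(P_{s'}+s-s')\|\le\theta\|\Pi\||s-s'|$. Lemma \ref{le:disc} then gives
\[
|\Lambda_i(P_s)-\Lambda_i(P_{s'})-(s-s')|\le\tfrac12|s-s'|.
\]
For $s,s'\in\sigma(H_i)$ it follows that $|s-s'|\le C\delta^m$, as claimed.

Covering by cubes, we see that $\sigma$ maps negligible subsets of $H$ to negligible sets. It thus suffices to consider the set $H_0$ of those points of $H$, interior to $Q$, at which $H$ has outer density one.

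\textbf{Step 2.} Let $y\in H_0$, and let $q$ be the cube of side $\delta$ centered at $y$. For small $\delta$, some $H_i$ has outer measure at least $\delta^m/(2n)$. Fix $s\in\sigma(H_i)$. By Step 1 and \eqref{comp}, $|G_s|\le C\delta^m$ on $H_i$. By \eqref{taylor}, $|P_s|\le C\delta^m$ on a subset of $I$ of measure at least $1/(2n)$. The Remez inequality for polynomials gives $\|P_s\|\le C\delta^m$, and so $|G_s|\le C\delta^m$ on all of $q$.

Now \eqref{comp} yields $|s-\sigma(y)|\le C\delta^m$, and \eqref{transl} yields $|G_{\sigma(y)}|\le C\delta^m$ on $q$. This holds for all small $\delta$, so the Taylor polynomial of order $m-1$ of $G_{\sigma(y)}$ at $y$ vanishes. Therefore
\[
|\sigma(y')-\sigma(y)|\le2|G_{\sigma(y)}(y')|\le C|y'-y|^m\qquad\text{for all }y,y'\in H_0 .
\]
By (W), $\sigma|_{H_0}$ extends to a $\rC^{m-1,1}$ function whose gradient vanishes on $H_0$. By (B), $\sigma(H_0)$ is negligible.
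\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sard}]
Put $G_s(y):=F(x(s),y)-e(s)$. Let $B$ be the set of differentiability points $s$ for which there is $y_s\in\operatorname{Crit}(x(s),e(s))$ with
\[
\lambda_s:=\rD_xF(x(s),y_s)\,x'(s)-e'(s)\ne0 .
\]
For $s\in B$, the continuity of $\rD_xF$ gives
\[
G_{s'}(y)-G_s(y)=(\lambda_s+o(1))(s'-s)\qquad\text{as }(s',y)\to(s,y_s).
\]
Hence there are a closed cube $Q\subset O$ with rational vertices containing $y_s$, a rational number $\lambda\neq0$, and an integer $j\ge|x(s)|$ such that
\[
\sup_Q|G_{s'}-G_s-\lambda(s'-s)|\le\theta\,|\lambda|\,|s'-s|\qquad\text{whenever }|s'-s|\le1/j .
\]
Thus $B$ is a countable union of sets $A$, each of diameter at most $1/j$ and with fixed $Q$, $\lambda$ and $j$. Lemma \ref{le:family}, applied to $(G_s/\lambda)_{s\in A}$, shows that each $A$ is negligible.
\end{proof}

\subsection{The cost for gradient flows}\label{ss:same}

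\begin{proof}[Proof of Proposition \ref{prop:same}, case {\rm(b)}]
Here $X=\R^m$. Write $f=\cE_t$, fix $R$, and consider the closed cubes $q$ of a grid of side $\delta$ that meet $B_R$. Let $P_q$ minimize $\sup_q|\rD f-\rD P|$ among polynomials of degree at most $m$, and put
\[
a_q:=\delta+\delta^{1-m}\sup_q|\rD f-\rD P_q| .
\]
By \eqref{Reg} the numbers $a_q$ are uniformly bounded. As $\delta\downarrow0$, they tend to $0$ on the cubes containing a given point $x$, for a.e.\ $x$. This follows from Rademacher's theorem for $\rD^{m-1}f$ if $m\ge2$, and from the continuity of $f'$ if $m=1$. By dominated convergence, $\sum_qa_q\delta^m\to0$.

The set $W_q:=\{x\in q:|\rD P_q(x)|\le2a_q\delta^{m-1}\}$ contains all points of $q$ where $|\rD f|\le\delta^m$. Moreover $|\rD f|\le3a_q\delta^{m-1}$ on $W_q$. By (Y), $W_q$ has at most $C$ components, and two points of one component are joined by a curve with $\int|\vartheta'||\rD f(\vartheta)|\le Ca_q\delta^m$.

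Let $\vartheta$ be a curve in $B_R$ from $u_0$ to $u_1$. We follow it until it first meets a component of some $W_q$. We then pass, by a curve as above, to the last point of $\vartheta$ in that component, and continue with the components not yet used. The procedure ends after finitely many steps. In the interior of the retained pieces of $\vartheta$ we have $|\rD f|>\delta^m$. If $\sqrt\eta\le\delta^{2m}/2$, then by (P1) the new curve $\tilde\vartheta$ satisfies
\[
\int|\tilde\vartheta'|\,|\rD f(\tilde\vartheta)|\dd r\le\frac1{1-\sqrt\eta}\int_0^1\bip_\eta\big(\vartheta',-\rD f(\vartheta)\big)\dd r+C\sum_qa_q\delta^m .
\]
We take the infimum over $\vartheta$, let $\eta\downarrow0$ and then $\delta\downarrow0$, and finally take the infimum over $R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} V.~Agostiniani and R.~Rossi, \emph{Singular vanishing-viscosity limits of gradient flows: the finite-dimensional case}, J. Differential Equations 263 (2017), 7815--7855.

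\bibitem{ARS} V.~Agostiniani, R.~Rossi, and G.~Savar\'e, \emph{Singularly perturbed gradient flows and evolution of critical points in infinite dimensions}, arXiv:2603.17458 (2026).

\bibitem{AFKS} S.~Almi, M.~Fornasier, J.~Klemenc, and A.~Scagliotti, \emph{Balanced quasistatic evolutions of critical points in metric spaces}, arXiv:2506.09812 (2025).

\bibitem{Bates} S.~M. Bates, \emph{Toward a precise smoothness hypothesis in Sard's theorem}, Proc. Amer. Math. Soc. 117 (1993), 279--283.

\bibitem{DFT} G.~Dal~Maso, G.~A. Francfort, and R.~Toader, \emph{Quasistatic crack growth in nonlinear elasticity}, Arch. Ration. Mech. Anal. 176 (2005), 165--225.

\bibitem{vdD} L.~van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{EM} M.~Efendiev and A.~Mielke, \emph{On the rate-independent limit of systems with dry friction and small viscosity}, J. Convex Anal. 13 (2006), 151--167.

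\bibitem{KP} K.~Kurdyka and A.~Parusi\'nski, \emph{Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture}, Adv. Stud. Pure Math. 43 (2006), 137--177.

\bibitem{MR} A.~Mielke and R.~Rossi, \emph{Balanced-Viscosity solutions to infinite-dimensional multi-rate systems}, Arch. Ration. Mech. Anal. 247 (2023); arXiv:2112.01794.

\bibitem{MRS12} A.~Mielke, R.~Rossi, and G.~Savar\'e, \emph{BV solutions and viscosity approximations of rate-independent systems}, ESAIM Control Optim. Calc. Var. 18 (2012), 36--80; arXiv:0910.3360.

\bibitem{MRS16} A.~Mielke, R.~Rossi, and G.~Savar\'e, \emph{Balanced viscosity (BV) solutions to infinite-dimensional rate-independent systems}, J. Eur. Math. Soc. 18 (2016), 2107--2165.

\bibitem{MRSmulti} A.~Mielke, R.~Rossi, and G.~Savar\'e, \emph{Balanced-Viscosity solutions for multi-rate systems}, J. Phys. Conf. Ser. 727 (2016); arXiv:1409.0955.

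\bibitem{SS} G.~Scilla and F.~Solombrino, \emph{Multiscale analysis of singularly perturbed finite dimensional gradient flows: the minimizing movement approach}, Nonlinearity 31 (2018), 5036--5074.

\bibitem{Stein} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Whitney} H.~Whitney, \emph{A function not constant on a connected set of critical points}, Duke Math. J. 1 (1935), 514--517.

\bibitem{Yomdin} Y.~Yomdin, \emph{The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. 264 (1983), 495--515.

\bibitem{YC} Y.~Yomdin and G.~Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\bibitem{Zanini} C.~Zanini, \emph{Singular perturbations of finite dimensional gradient flows}, Discrete Contin. Dyn. Syst. 18 (2007), 657--675.

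\end{thebibliography}

\end{document}
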